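\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\newcommand{\p}{\partial}
\newcommand{\Ch}{\mathop{\rm Ch}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}}

\begin{document}

\par\noindent{\LARGE\bf Conservation Laws and Linearization\\
of Multidimensional Evolution Equations\\ of Even Order\par}

{\vspace{6mm}\par\noindent\hspace*{5mm}\parbox{115mm}{\small
Local conservation laws are studied in the class of scalar evolution equations of
an arbitrary even order~$n$ with an arbitrary number~$d$ of space variables.
We prove that such an equation is linearizable by a contact transformation if and
only if it has $\binom{n+d}{d}$ conservation laws whose characteristics have a
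nonzero generalized Wronskian. Consequently, the conservation laws of a
nonlinearizable equation depend on at most $n$ functions of $d-1$ variables.
This bound is attained for all $n$ and~$d$. It extends theorems of Bryant and
Griffiths ($n=2$, $d=1$) and of Clelland ($n=2$, $d=2$). We also find a normal
form, in every dimension, for the second-order equations attaining the bound.
The proofs combine an algebraic analysis of symbols with gauging by the
equivalence group of the class.
}\par\vspace{2mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A linear differential equation has a conservation law for every solution of its
adjoint equation, whereas a nonlinear equation usually has few or none.
Since conservation laws survive changes of variables, an abundance of them
suggests that a given model is a linear one written in unsuitable coordinates.
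This leads to the following problem:
\emph{Given a class of differential equations, determine how large the space of
conservation laws of an equation from the class can be if the equation is not
linearizable.}

For second-order parabolic equations the problem was solved by Bryant and
Griffiths~\cite{BG} in the case of one space variable and by
Clelland~\cite{C1,C2} in the case of two. The second case is essentially
different from the first, since nonlinearizable equations with infinitely many
conservation laws appear. McMillan~\cite{McM} carried part of this theory over to
any dimension. To the best of our knowledge, the linearization theorem has
remained open for three or more space variables, and for multidimensional
equations of higher order.

The purpose of this paper is to solve the problem for the class~$\mathscr E$ of
all scalar evolution equations
\begin{equation}\label{Eq}
u_t=F(t,x,u_{(n)}),\qquad x=(x_1,\dots,x_d),
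\end{equation}
of even order $n\geqslant2$. Here $u_{(n)}$ is the collection of derivatives
of~$u$ with respect to~$x$ up to order~$n$, including~$u$. Neither
quasilinearity nor parabolicity is assumed. We show that, unless the equation is
linearizable, the characteristics of all its conservation laws satisfy a common
linear differential equation of order at most~$n$ that contains no derivatives
with respect to~$t$. The number~$n$ cannot be lowered.

Our gauging step parallels the approach to group classification developed by
Popovych, Kunzinger and Eshraghi~\cite{PKE}. There one works within a class whose
admissible transformations are induced by its equivalence group, that is, within
a normalized class. The objects to be classified are brought to a canonical form
by this group, and the determining equations are split only in the resulting
narrow subclass. For conservation laws with $d=1$ this scheme was used
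in~\cite{PSam,PSer}, where the conservation laws to be gauged have densities of
order at most one. For general~$n$ there is no such a priori restriction. The main
work below is to prove that sufficiently many conservation laws necessarily
supply an element of the equivalence group.

The paper is arranged as follows. Section~\ref{SecClass} describes the
class~$\mathscr E$, its conservation laws and its equivalence group.
Earlier results are reviewed in Section~\ref{SecKnown}.
In Section~\ref{SecComplete} we find how the characteristics in a sufficiently
large family can depend on the unknown function.
The linearization criterion and the sharp bound are proved in
Section~\ref{SecMain}. Section~\ref{SecSecond} treats the extremal second-order
equations, and Section~\ref{SecAppl} contains examples.

\section{Contact transformations in classes of evolution\\ equations}\label{SecClass}

All functions are real analytic, and all transformations are local.
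The space indices $i$ and~$j$ run from 1 to~$d$, with summation over repeated
space indices. Multi-indices are denoted by $\alpha$, $\beta$, $\gamma$, and
$u_\alpha=\p_x^\alpha u$. A \emph{differential function} depends on $t$, $x$ and
finitely many~$u_\alpha$. A \emph{point} is a point of the corresponding jet space.

\subsection{The class and its conservation laws}

Equation~\eqref{Eq} is considered on a connected domain, at each point of which
its symbol
\[
\sigma(a)=\sum_{|\alpha|=n}F_{u_\alpha}a^\alpha,\qquad a\in\mathbb R^d,
\]
is a nonzero polynomial. Let $D_i$ be the total derivative with respect
to~$x_i$, and let $D_t=\p_t+\sum_\alpha(D^\alpha F)\p_{u_\alpha}$. By an
\emph{operator} we mean a polynomial in $D_1,\dots,D_d$ whose coefficients are
differential functions. Its formal adjoint is marked by~$\dagger$.
For a differential function~$g$ and a function $\varphi=\varphi(x)$ we put
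\[
g_*=\sum_\alpha g_{u_\alpha}D^\alpha,\qquad \delta_\varphi g=g_*\varphi.
\]
The derivations $\delta_\varphi$ commute with each other and with all~$D_i$.

A conservation law with density~$\rho$ has the characteristic
$\chi=\delta\rho/\delta u$. Locally, this identifies conservation laws, taken
modulo trivial ones, with the differential functions satisfying
\begin{equation}\label{Det}
D_t\chi+F_*^\dagger\chi=0,\qquad \chi_*=\chi_*^\dagger,
\end{equation}
see \cite[Chapters 4 and 5]{Olver}. We denote the space of solutions
of~\eqref{Det} by~$\Ch$. Applying $\delta_\varphi$ to the first equation
in~\eqref{Det} gives
\begin{equation}\label{LinDet}
D_t(\chi_*\varphi)+\chi_*F_*\varphi+F_*^\dagger\chi_*\varphi
+\sum_{\alpha,\beta}(-D)^\alpha\bigl(\chi F_{u_\alpha u_\beta}D^\beta\varphi\bigr)=0.
\end{equation}
The leading part of the last sum is described by the polynomial
\[
B(a,b)=\sum_{|\alpha|=|\beta|=n}F_{u_\alpha u_\beta}a^\alpha b^\beta.
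\]

The space $\Ch$ may be infinite-dimensional, so we measure it by counting jets.
Let $\mathcal K$ be the field of fractions of the ring of differential functions
on the domain. Denote by $r_k$ the dimension over~$\mathcal K$ of the span of the
vectors $(D^\alpha\chi)_{|\alpha|\leqslant k}$, $\chi\in\Ch$. Thus $r_k$ is the
number of independent Taylor coefficients of order at most~$k$ in~$x$ that
characteristics have at a generic point. Clearly $r_k\leqslant\binom{k+d}{d}$.
The next lemma shows that this count misses no conservation laws.

\begin{lemma}\label{LemDim}
$\dim\Ch=\lim_{k\to\infty}r_k$.
\end{lemma}

\begin{proof}
It suffices to show that the infinite vectors $(D^\alpha\chi^s)_\alpha$ are
independent over~$\mathcal K$ if finitely many characteristics~$\chi^s$ are
independent over~$\mathbb R$. Otherwise, take a shortest relation
$\sum_sc_sD^\alpha\chi^s=0$, valid for all~$\alpha$, with one coefficient equal
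to~1. Applying $D_i$ gives a shorter relation with the coefficients $D_ic_s$,
so $D_ic_s=0$. Applying $D_t$ and using~\eqref{Det}, we get $D_tc_s=0$ in the same
way. Hence the $c_s$ are constants, which is a contradiction.
\end{proof}

\subsection{Equivalence group}

Put $\theta=du-u_i\,dx_i$. Consider the transformations
\begin{equation}\label{Equiv}
\tilde t=T(t),\quad \tilde x_i=X^i,\quad \tilde u=U,\quad \tilde u_i=P^i,
\qquad dU-P^i\,dX^i=\mu\theta,
\end{equation}
where $X^i$, $U$, $P^i$ and $\mu$ are functions of $(t,x,u_{(1)})$, $T_t\mu\ne0$,
and the differentials are taken at fixed~$t$. They are prolonged to higher
derivatives at the points where $J:=\det(D_jX^i)\ne0$.

If $u$ depends on a parameter~$\varepsilon$, the last condition in~\eqref{Equiv}
gives $\tilde u_\varepsilon=\mu u_\varepsilon$. The same computation for the
$t$-derivative, together with the invariance of $\int\chi u_\varepsilon\,dx$,
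yields
\begin{equation}\label{Action}
\tilde F=\frac{\mu F+U_t-P^iX^i_t}{T_t},\qquad \tilde\chi=\frac{\chi}{\mu J}.
\end{equation}
The prolonged transformation is invertible and preserves the projection of
$n$-jets onto $(n-1)$-jets. Hence the transformed equation belongs
to~$\mathscr E$, and the transformations~\eqref{Equiv} form an equivalence
group~$G^\sim$ of this class. By~\eqref{Action}, ratios of characteristics are
invariant under~$G^\sim$. The $k$-jets of all characteristics are changed by one
invertible linear map, so the numbers~$r_k$ are invariant as well.

\begin{definition}
An equation from~$\mathscr E$ is \emph{linearizable} near a point if a
transformation from~$G^\sim$, defined near this point, maps it to an equation
whose right-hand side is affine in~$u_{(n)}$.
\end{definition}

For parabolic equations nothing is gained by admitting more general contact
transformations. For $d=1$ the following statement is due to
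Magadeev~\cite{Mag}.

\begin{proposition}
The subclass of~$\mathscr E$ formed by the equations with definite symbols is
normalized with respect to contact transformations. That is, every contact
transformation in the variables $(t,x,u)$ between two of its equations belongs
to~$G^\sim$.
\end{proposition}

\begin{proof}
The real characteristic covectors of such an equation are the multiples of~$dt$,
and contact transformations preserve characteristic covectors. Therefore the new
time variable $T(t,x,u_{(1)},u_t)$ is annihilated by all $D_i$ after the
substitution $u_t=F$, and so becomes a function of~$t$. Since $F$ is functionally
independent of $(t,x,u_{(1)})$, we have $T=T(t)$. At fixed~$t$ the contact
condition now reads $dU-P^i\,dX^i=\mu\theta$. The Cauchy characteristics of its two
sides are spanned by $\p_{\tilde u_{\tilde t}}$ and $\p_{u_t}$, respectively.
Hence $X^i$, $U$ and $P^i$ do not depend on~$u_t$.
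\end{proof}

\section{Conservation laws of even-order evolution\\ equations: known results}\label{SecKnown}

It has long been known that the orders of conservation laws of an even-order
equation with $d=1$ are bounded~\cite{AG}. Bounds on the order for
multidimensional systems were obtained by Igonin~\cite{Igonin}.

Bryant and Griffiths~\cite{BG} proved that an equation $u_t=F(x,u,u_x,u_{xx})$
with three independent conservation laws is linearizable. Popovych and
Samoilenko~\cite{PSam} allowed explicit dependence on~$t$. They showed that
$\dim\Ch\in\{0,1,2,\infty\}$ and found normal forms for the nonzero dimensions.
Popovych and Sergyeyev~\cite{PSer} obtained normal forms for equations of any
order with $d=1$ having one or two low-order conservation laws. In both papers
suitable characteristics are gauged to $1$ and~$x$. Lemma~\ref{LemGauge} below is a
multidimensional version of this step.

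For second-order parabolic equations with $d=2$, Clelland~\cite{C1,C2} found
nonlinearizable examples whose conservation laws depend on two functions of one
variable. She proved that a larger space of conservation laws forces
linearizability. For second-order evolutionary parabolic equations with any~$d$,
McMillan~\cite{McM} showed that conservation laws depend on at most second
derivatives and that their existence forces a Monge--Amp\`ere form of the equation.
The setting of \cite{BG,C1,C2} also covers parabolic equations that are not given
in evolution form. We do not consider these.

Anco, Bluman and Wolf~\cite{ABW} gave a linearization criterion for general
systems. It requires a family of multipliers of a prescribed form, parametrized by
the solutions of a linear system. In Theorem~\ref{ThmCrit} only finitely many
conservation laws are needed, and nothing is assumed about their form.
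For contact symmetries with $d=1$, the counterpart of our problem was solved
in~\cite{Mag}; see also~\cite{BL}.

Two of our tools are borrowed from the theory of integrable equations.
Identity~\eqref{LinDet} underlies the notion of formal conservation
law~\cite{MSS}, and replacing multilinear differential operators by polynomials is
the symbolic method~\cite{SW}.

\section{Complete systems of conservation laws}\label{SecComplete}

\begin{definition}
Let $N=\binom{n+d}{d}$. Characteristics $\chi^1,\dots,\chi^N$ form a
\emph{complete system} at a point if their generalized Wronskian
$\det(D^\alpha\chi^s)$, where $|\alpha|\leqslant n$ and $s=1,\dots,N$, is nonzero
at this point.
\end{definition}

Completeness is invariant under~$G^\sim$. In this section we fix a neighborhood
on which $\chi^1,\dots,\chi^N$ form a complete system. On it, any $N$ differential
functions are the values $Q\chi^1,\dots,Q\chi^N$ of a unique operator~$Q$ of order
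at most~$n$. In particular,
\begin{equation}\label{Vanish}
\mbox{an operator of order at most $n$ that annihilates all $\chi^s$ is zero.}
\end{equation}

\subsection{Determining relations}

Write $\chi^s_{u_\beta}=Q_\beta\chi^s$, where $Q_\beta$ has order at most~$n$.
Only finitely many $Q_\beta$ are nonzero, and
\begin{equation}\label{Gamma}
\delta_\varphi\chi^s=\Gamma(\varphi,\chi^s),\qquad
\Gamma(\varphi,\chi):=\sum_\beta(D^\beta\varphi)\,Q_\beta\chi.
\end{equation}

With a bidifferential operator
$A(\varphi,\chi)=\sum A_{\beta\gamma}D^\beta\varphi\,D^\gamma\chi$ we associate
the symbol $\sum A_{\beta\gamma}a^\beta c^\gamma$. The \emph{degree} of~$A$ is the
largest $|\beta|+|\gamma|$ for which $A_{\beta\gamma}$ is not identically zero.
We will repeatedly use the following observation:
\begin{itemize}
\item[($*$)] If $A$ has degree at most~$k$ and $A(\varphi,\chi^s)=0$ for all
$\varphi$ and~$s$, then the homogeneous part of degree~$k$ of its symbol has no
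terms of degree at most~$n$ in~$c$.
\end{itemize}
Indeed, the coefficient of $D^\beta\varphi$ in~$A$ is an operator of order at most
$k-|\beta|$ annihilating all~$\chi^s$. By~\eqref{Vanish}, it is zero whenever
$k-|\beta|\leqslant n$.

Suppose that $\Gamma$ is nonzero and has degree~$e$. Choose a point at which the
homogeneous part of degree~$e$ of its symbol does not vanish. Denote this part,
evaluated at the chosen point, by
\[
G(a,c)=\sum_jG_j(a;c),
\]
where $G_j$ has degree $e-j$ in~$a$ and degree~$j$ in~$c$, and $G_j=0$ for $j>e$.
Let $l$ be the least index with $G_l\ne0$. We write $[\,\cdot\,]_k$ for the part of
degree~$k$ in~$c$. In the rest of this section, $i$ and~$j$ are ordinary integer
indices unless they label space variables.

\begin{lemma}\label{LemRel}
We have $e\leqslant n$, and
\begin{gather}
G(-a-c,c)=G(a,c),\label{Sym}\\
\bigl[G_k(b;a+c)\,G(a,c)\bigr]_{j+k}=\bigl[G_j(a;b+c)\,G(b,c)\bigr]_{j+k}\label{Flat}
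\end{gather}
for all $j,k\geqslant1$ with $j+k\leqslant n$. If $e=n$, then in addition
\begin{equation}\label{Hom}
\bigl[\bigl(\sigma(a)+\sigma(a+c)-\sigma(c)\bigr)G(a,c)+B(a+c,a)\bigr]_k=0,
\qquad k\leqslant n.
\end{equation}
\end{lemma}

\begin{proof}
Substitute \eqref{Gamma} and $D_t\chi^s=-F_*^\dagger\chi^s$ into~\eqref{LinDet}.
We find that the operator
\begin{gather*}
(D_t\Gamma)(\varphi,\chi)-\Gamma(\varphi,F_*^\dagger\chi)+\Gamma(F_*\varphi,\chi)
+F_*^\dagger\Gamma(\varphi,\chi)\\
\qquad+\sum_{\alpha,\beta}(-D)^\alpha\bigl(\chi F_{u_\alpha u_\beta}D^\beta\varphi\bigr)
\end{gather*}
vanishes on all $\chi^s$. Here $D_t\Gamma$ is obtained by differentiating the
coefficients of~$\Gamma$. Since $n$ is even, $F_*^\dagger$ has the same leading
symbol~$\sigma$ as~$F_*$. Hence the first four terms have degree at most $e+n$,
with the leading part $(\sigma(a)+\sigma(a+c)-\sigma(c))G$. The last sum has degree
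at most~$2n$, with the leading part $B(a+c,a)$.

If $e>n$, the part of degree $e+n$ contains the nonzero term
$2\sigma(a)G_l(a;c)$, which is its lowest term in~$c$. But $l\leqslant n$ because
all $Q_\beta$ have order at most~$n$. This contradicts~($*$), so $e\leqslant n$.
For $e=n$, statement~($*$) is precisely~\eqref{Hom}.

As $\chi^s_*$ is self-adjoint, the operator
$\Gamma(\varphi,\chi)-\sum_\beta(-D)^\beta(\varphi\,Q_\beta\chi)$ vanishes on
all~$\chi^s$. Its degree is at most $e\leqslant n$, so ($*$) gives~\eqref{Sym}.

Finally, $\delta_\varphi\delta_\psi\chi^s=\delta_\psi\delta_\varphi\chi^s$ for
any functions $\varphi(x)$ and~$\psi(x)$. Hence
\[
\Gamma\bigl(\psi,\Gamma(\varphi,\chi)\bigr)-\Gamma\bigl(\varphi,\Gamma(\psi,\chi)\bigr)
+(\delta_\varphi\Gamma)(\psi,\chi)-(\delta_\psi\Gamma)(\varphi,\chi)
\]
vanishes on all~$\chi^s$. Let $1\leqslant j,k\leqslant e$ and $j+k\leqslant n$.
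Consider the coefficient of $D^\beta\varphi\,D^\gamma\psi$ with $|\beta|=e-j$ and
$|\gamma|=e-k$, which is an operator acting on~$\chi$. The first two terms
contribute operators of order at most $j+k$. The third and fourth terms contribute
operators of orders at most $k$ and~$j$, respectively, and both of these numbers
are less than $j+k$. By~\eqref{Vanish}, the coefficient is zero. Its symbol of
order $j+k$ comes only from $G(b,a+c)G(a,c)-G(a,b+c)G(b,c)$, which
gives~\eqref{Flat}. If $j>e$ or $k>e$, both sides of~\eqref{Flat} vanish.
\end{proof}

\subsection{Classification of leading parts}

The relations of Lemma~\ref{LemRel} are purely algebraic, and they have very few
real solutions.

\begin{lemma}\label{LemAlg}
If $e\geqslant2$, then $e=2$ and $G(a,c)=\kappa(a,a+c)$ for a symmetric bilinear
form~$\kappa$.
\end{lemma}

\begin{proof}
The terms of degrees $l$ and $l+1$ in~$c$ in~\eqref{Sym} show that $e-l$ is even
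and
\begin{equation}\label{Next}
G_{l+1}(a;c)=\tfrac12\,c\cdot\p_aG_l(a;c).
\end{equation}
For $e=2$, relation~\eqref{Sym} means that $G=\kappa(a,a+c)+G_2(c)$ with a
symmetric~$\kappa$. We therefore have to prove that $e=2$ and $G_2=0$.

\medskip\noindent\emph{Step 1. The cases $l=n$ and $n=2$.}
In both cases $e=n$. Put $a=\xi$ and $c=s\xi$ in~\eqref{Hom}:
\[
\sigma(\xi)\bigl(1+(1+s)^n-s^n\bigr)G(\xi,s\xi)+B(\xi,\xi)(1+s)^n=O(s^{n+1}).
\]
If $l=n$, then $G=G_n(c)$. The constant term gives $B(\xi,\xi)=0$, and then the
coefficient of $s^n$ gives $\sigma(\xi)G_n(\xi)=0$ for all~$\xi$. This is
impossible.

If $n=2$, division by $1+s$ gives
$2\sigma(\xi)G(\xi,s\xi)+B(\xi,\xi)(1+s)=O(s^3)$. Hence $G_2=0$, as required.
From now on, $n\geqslant4$ and $l\leqslant n-1$.

\medskip\noindent\emph{Step 2. We have $l\leqslant1$.}
Suppose that $l\geqslant2$. Then $G_1=0$, and \eqref{Flat} with $(j,k)=(1,l)$
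reads
\[
G_l(b;a)\,G_{l+1}(a;c)+\bigl(c\cdot\p_aG_l(b;a)\bigr)G_l(a;c)=0.
\]
Together with~\eqref{Next}, this gives
$c\cdot\p_a\bigl(G_l(b;a)^2G_l(a;c)\bigr)=0$. If a product of nonzero polynomials
is invariant under the shifts $a\mapsto a+sc$, then so is each factor, because
degrees in~$s$ add. Hence $G_l(b;a)$ does not depend on~$a$. This contradicts the
fact that it has degree~$l$ in~$a$.

\medskip\noindent\emph{Step 3. The polynomial $G_1(\xi;\xi)$ is nonzero.}
If $l=0$, then $G_1(\xi;\xi)=\frac e2G_0(\xi)$ by~\eqref{Next}.

Let $l=1$, so that $e\geqslant3$, and write $G_1(a;c)=c\cdot v(a)$. If $G_2=0$,
then \eqref{Next} says that $v$ is a Killing vector field on~$\mathbb R^d$. Such a
field is affine, whereas $v$ is nonzero and homogeneous of degree
$e-1\geqslant2$. Hence $G_2\ne0$. Fix $c$ such that $q(a):=G_2(a;c)$ is a nonzero
polynomial. Relation~\eqref{Flat} with $j=k=1$ gives
\[
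\frac{G_1(b;a)}{q(b)}=\frac{G_1(a;b)}{q(a)}.
\]
The left-hand side is linear in~$a$, and the right-hand side is linear in~$b$.
Their common value is thus a nonzero symmetric bilinear form~$\omega(a,b)$.
Therefore the polynomial $G_1(\xi;\xi)=q(\xi)\,\omega(\xi,\xi)$ is nonzero.

\medskip\noindent\emph{Step 4. Restriction to a line.}
Fix $\xi$ with $G_1(\xi;\xi)\ne0$, and put
\[
\gamma_j=\frac{G_j(\xi;\xi)}{G_1(\xi;\xi)},\qquad y=\gamma_2.
\]
Relation~\eqref{Flat} with $k=1$, $a=b=\xi$ and $c=s\xi$ becomes
\begin{equation}\label{Rec}
\gamma_{j+1}=\gamma_j\sum_{i=1}^j\binom ji\gamma_{i+1},\qquad 2\leqslant j\leqslant n-1.
\end{equation}
For $j=2$ this is
\begin{equation}\label{Rec2}
(1-y)\gamma_3=2y^2,
\end{equation}
and in particular $y\ne1$.

Write $e=2m+\epsilon$ with $\epsilon\in\{0,1\}$. By~\eqref{Sym},
$G(\tau\xi,s\xi)$ is a polynomial in $\tau(\tau+s)$ and~$s$. Therefore
$\sum_j\gamma_js^j=s^\epsilon h(s)$, where $h(s)=\sum_jh_js^j$ is a linear
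combination of the polynomials $s^{2i}(1+s)^{m-i}$, $0\leqslant i\leqslant m$.
Each of these polynomials, and hence~$h$, satisfies
\begin{gather}
h_1=mh_0,\qquad h_3=(m-1)\Bigl(h_2-\frac{m(2m-1)}6\,h_0\Bigr),\label{H3}\\
h_5=(m-2)\Bigl(h_4+(2m-3)\Bigl(\frac{m(m-1)(2m-1)}{180}\,h_0-\frac{h_3}6\Bigr)\Bigr).\label{H5}
\end{gather}
Only $i=0,1,2$ need to be checked. There are three cases.

If $e=2$, then $\gamma_3=0$, and \eqref{Rec2} gives $y=0$. This holds for a dense
set of~$\xi$, so $G_2=0$, as required.

If $e$ is odd, then $h_j=\gamma_{j+1}$, $h_0=1$ and $y=h_1=m$. Since $y\ne1$, we
get $m\geqslant2$ and $y>1$.

If $e$ is even and $m\geqslant2$, then $h_j=\gamma_j$ and $h_0=1/m$.
By \eqref{Rec2} and~\eqref{H3},
\[
(m-1)(1-y)\Bigl(y-\frac{2m-1}6\Bigr)=2y^2.
\]
As $y=0$ is not a solution, $y$ lies strictly between $1$ and $(2m-1)/6$.
For $m=2,3$ the left-hand side is at most $1/16$, while the right-hand side exceeds
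$1/2$. Hence $m\geqslant4$ and $y>1$.

It remains to exclude the last two cases. In both of them $y>1$ and
$n\geqslant6$, so \eqref{Rec} is available for $j=3$ and $j=4$. We have
$\gamma_3=2y^2/(1-y)<0$. For $j=3$, relation~\eqref{Rec} is
$(1-\gamma_3)\gamma_4=3\gamma_3(y+\gamma_3)$, where
\[
1-\gamma_3=\frac{(1-2y)(1+y)}{1-y},\qquad y+\gamma_3=\frac{y(1+y)}{1-y}.
\]
Thus $\gamma_4=3y\gamma_3/(1-2y)>0$. For $j=4$, it is
$(1-\gamma_4)\gamma_5=\gamma_4(4y+6\gamma_3+4\gamma_4)$, where
\[
1-\gamma_4=\frac{(1-3y)(1+2y^2)}{(1-y)(1-2y)},\qquad
4y+6\gamma_3+4\gamma_4=\frac{4y(1+2y^2)}{(1-y)(1-2y)}.
\]
Thus $\gamma_5=4y\gamma_4/(1-3y)<0$.

If $e$ is odd, then $h_0>0$ and $h_2=\gamma_3<0$, so \eqref{H3} gives
$\gamma_4=h_3<0$. If $e$ is even, then $h_0>0$, $h_3<0$ and $h_4>0$, so \eqref{H5}
gives $\gamma_5=h_5>0$. Both conclusions contradict the signs just found.
\end{proof}

Lemma~\ref{LemAlg} applies at every point where the leading part of~$\Gamma$ is
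nonzero. Hence $\Gamma$ has degree at most two on the whole neighborhood, and we
obtain the following statement.

\begin{corollary}\label{CorFirst}
There are differential functions $\kappa^{ij}=\kappa^{ji}$ and $\nu^j$ and an
operator~$R$ such that every member~$\chi$ of the complete system satisfies
\begin{equation}\label{First}
\delta_\varphi\chi=\bigl(\kappa^{ij}D_i\varphi+\nu^j\varphi\bigr)D_j\chi+\chi R\varphi.
\end{equation}
\end{corollary}

\section{Linearization of even-order evolution equations}\label{SecMain}

\subsection{Gauging of characteristics}

Denote by $\mathscr E'$ the subclass of~$\mathscr E$ consisting of the equations
that admit the characteristics $1,x_1,\dots,x_d$. We pass from $\mathscr E$
to~$\mathscr E'$ by an equivalence transformation, and then split the determining
equations within~$\mathscr E'$.

\begin{lemma}\label{LemGauge}
Let $\chi^0\ne0$ and $X^1\chi^0,\dots,X^d\chi^0$ be characteristics near a point.
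Suppose that the functions $X^k$ have order at most one, $\det(D_jX^k)\ne0$, and
$X^k_{u_i}=\kappa^{ij}D_jX^k$ with a symmetric matrix $(\kappa^{ij})$. Then a
transformation from~$G^\sim$ maps these characteristics to $1,x_1,\dots,x_d$.
\end{lemma}

\begin{proof}
The symmetry of $(\kappa^{ij})$ gives
$X^k_{u_i}D_iX^l-X^l_{u_i}D_iX^k=0$ for all $k$ and~$l$. The second derivatives
of~$u$ cancel in this expression, which is the bracket of $X^k$ and~$X^l$ defined by
$d\theta$ on $\ker\theta$. So the functions $X^k$ are in involution.

We now use Lie's classical construction, treating $t$ as a parameter. The forms
$dX^1,\dots,dX^d,\theta$ on the space of $(x,u_{(1)})$ are independent because
$\det(D_jX^k)\ne0$. By involutivity, their common kernel is a Lagrangian subspace
of $\ker\theta$. Thus the exterior derivatives of all these forms vanish on it. By
the Frobenius theorem, the forms have the same span as $dX^1,\dots,dX^d,dU$ for
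some function~$U$. Hence $dU-P^i\,dX^i=\mu\theta$ with $\mu\ne0$, and we obtain a
transformation~\eqref{Equiv} with $T=t$.

In the new variables, $\chi^0$ and $x_k\chi^0$ are characteristics. Both
$K=\chi^0_*$ and $x_kK$ are self-adjoint, so $K$ commutes with all~$x_k$.
Therefore $K$ has order zero, that is, $\chi^0=\chi^0(t,x,u)$.
By~\eqref{Action}, the further transformation $\tilde u=\int\chi^0\,du$ maps
$\chi^0$ to~$1$.
\end{proof}

\begin{lemma}\label{LemSplit}
If a complete system contains $1,x_1,\dots,x_d$, then all its members are functions
of $(t,x)$, and $F$ is affine in~$u_{(n)}$.
\end{lemma}

\begin{proof}
Substituting $\chi=1$ into~\eqref{First} gives $R=0$. Substituting $\chi=x_k$ then
gives $\kappa^{ij}=\nu^j=0$. Hence $\chi^s=\chi^s(t,x)$ for all~$s$, and
$\chi^s_t+F_*^\dagger\chi^s=0$. Differentiate this equation with respect
to~$u_\beta$. The operator obtained by differentiating the coefficients
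of~$F_*^\dagger$ has order at most~$n$ and annihilates all~$\chi^s$.
By~\eqref{Vanish}, it is zero. So the coefficients of $F_*^\dagger$, and hence those
of~$F_*$, depend only on $(t,x)$.
\end{proof}

\subsection{The criterion and the sharp bound}

\begin{theorem}\label{ThmCrit}
An evolution equation of even order~$n$ with $d$ space variables is linearizable
near a point if and only if it has, near this point, $\binom{n+d}{d}$ conservation
laws whose characteristics form a complete system at the point.
\end{theorem}

\begin{proof}
Suppose that a complete system exists. After a constant linear recombination we
can label its members by the multi-indices~$\gamma$ with $|\gamma|\leqslant n$ so
that, at the given point, $D^\alpha\chi^\gamma$ equals 1 for $\alpha=\gamma$ and 0
otherwise. Let $X^1,\dots,X^d$ be the ratios $\chi^\gamma/\chi^0$ with
$|\gamma|=1$. Then $(D_jX^k)$ is the unit matrix at the point, and \eqref{First}
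gives
\[
\delta_\varphi X^k=\bigl(\kappa^{ij}D_i\varphi+\nu^j\varphi\bigr)D_jX^k.
\]
Thus $X^k$ has order at most one and $X^k_{u_i}=\kappa^{ij}D_jX^k$.
By Lemma~\ref{LemGauge}, an equivalence transformation maps our system to a
complete system containing $1,x_1,\dots,x_d$. By Lemma~\ref{LemSplit}, the
transformed equation is linear.

Conversely, let $F$ be affine in~$u_{(n)}$. Every solution $\lambda(t,x)$ of
$\lambda_t+F_*^\dagger\lambda=0$ is a characteristic. We claim that, for any~$k$,
the $k$-jet of~$\lambda$ in~$x$ at $(t^0,x^0)$ can be prescribed arbitrarily.
The equation has a formal power series solution with arbitrary data at $t=t^0$.
After a linear change of~$x$ it can be solved for $\p_1^n\lambda$. Take the Cauchy
data of the formal solution on the hyperplane $x_1=x_1^0$ and truncate them at
degree~$k$. The Cauchy--Kovalevskaya theorem gives an analytic solution with these
data, and it has the same $k$-jet as the formal one. The case $k=n$ provides a
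complete system.
\end{proof}

\begin{note}
The proof of sufficiency does not use analyticity, so this part of
Theorem~\ref{ThmCrit} also holds for smooth equations. The proof of necessity shows
that $r_k=\binom{k+d}{d}$ for all~$k$ for a linear equation near any point. This is
the number of Taylor coefficients of an arbitrary function of $d$ variables.
\end{note}

\begin{theorem}\label{ThmGap}
Suppose that an equation from the class~$\mathscr E$ is not linearizable near any
point of its domain. Then there is a nonzero operator~$M$ of order at most~$n$ such
that $M\chi=0$ for all $\chi\in\Ch$. Consequently,
\begin{equation}\label{Bound}
r_k\leqslant\binom{k+d}{d}-\binom{k-n+d}{d}=\sum_{j=0}^{n-1}\binom{k-j+d-1}{d-1},
\qquad k\geqslant n.
\end{equation}
For every even~$n$ and every~$d$ there is such an equation for which equality
holds in~\eqref{Bound} for all $k\geqslant n$.
\end{theorem}

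\begin{proof}
If $r_n=N$, some Wronskian of $N$ characteristics is nonzero at some point, and the
equation is linearizable there by Theorem~\ref{ThmCrit}. Hence $r_n<N$. The vectors
$(D^\alpha\chi)_{|\alpha|\leqslant n}$ then lie in a hyperplane of~$\mathcal K^N$.
After clearing denominators, its equation is $M\chi=0$. The operators
$D^\gamma\circ M$ with $|\gamma|\leqslant k-n$ have order at most~$k$ and
annihilate~$\Ch$. They are independent over~$\mathcal K$ because their leading
symbols are. This proves~\eqref{Bound}.

For sharpness, consider
\begin{equation}\label{Poly}
u_t=\Delta^{n/2}\Phi(u),\qquad \Phi_u\Phi_{uu}\ne0.
\end{equation}
Here $F_*^\dagger=\Phi_u\Delta^{n/2}$, so every polynomial $\lambda(x)$ with
$\Delta^{n/2}\lambda=0$ is a characteristic. The dimension of the space of such
polynomials of degree at most~$k$ is the right-hand side of~\eqref{Bound}.

Suppose that \eqref{Poly} were linearizable near some point. It would then have a
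complete system there. The characteristics $1,x_1,\dots,x_d$ have independent jets,
so they can be exchanged into this system. Lemma~\ref{LemSplit} would give
$\Phi_{uu}=0$, which is false. Hence \eqref{Bound} applies to~\eqref{Poly}, with
equality.
\end{proof}

The sum in~\eqref{Bound} counts the Taylor coefficients of the Cauchy data for one
equation of order~$n$ in $d$ variables. It is in this precise sense that the
conservation laws of a nonlinearizable equation depend on at most $n$ functions of
$d-1$ variables. For $n=d=2$ we recover Clelland's bound for evolution equations.
For $d=1$, Lemma~\ref{LemDim} turns~\eqref{Bound} into $\dim\Ch\leqslant n$, which
for $n=2$ is the bound of~\cite{BG,PSam}.

\section{Second-order equations with submaximal spaces\\ of conservation laws}\label{SecSecond}

For $n=2$ the equations attaining the bound can be described explicitly.
For $d=1$ the form below reduces to $u_t=D_x^2\Phi(t,x,u)$, which is known
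from~\cite{BG,PSam}.

\begin{theorem}\label{ThmSecond}
Suppose that a second-order equation from~$\mathscr E$ is not linearizable near any
point and that $r_2=\binom{d+2}{2}-1$. Then near a generic point it is
$G^\sim$-equivalent to an equation
\begin{equation}\label{Normal}
u_t=D_iD_j\bigl(L^{ij}(t,x)\,u+M^{ij}(t,x)\,\Phi(t,x,u)\bigr),
\end{equation}
where $(L^{ij})$ and $(M^{ij})\ne0$ are symmetric matrices and $\Phi_{uu}\ne0$.
The characteristics of~\eqref{Normal} are exactly the solutions $\lambda(t,x)$ of
the system
\begin{equation}\label{NormalSys}
\lambda_t+L^{ij}\lambda_{ij}=0,\qquad M^{ij}\lambda_{ij}=0.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{ThmGap}, $r_2$ keeps its value on every subdomain. So the
characteristics satisfy exactly one relation of order at most two. They satisfy no
relation of order at most one, since its derivatives would give further relations.
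Hence near a generic point there are characteristics $\chi^0\ne0$ and $X^k\chi^0$
with $\det(D_jX^k)\ne0$.

\medskip\noindent\emph{Reduction to the subclass $\mathscr E'$.}
Consider the highest derivatives of~$\varphi$ in~\eqref{LinDet}. They show that any
characteristic has order at most two and that
\begin{equation}\label{Top}
2\sigma(a)\sum_{|\alpha|=2}\chi_{u_\alpha}a^\alpha+\chi B(a,a)=0.
\end{equation}
It follows that every ratio $\lambda=\chi/\chi^0$ has order at most one.

An operator $A^{ij}D_iD_j+A^iD_i+A$ with $A^{ij}=A^{ji}$ is self-adjoint exactly
when $A^i=D_jA^{ij}$. Apply this to $\chi^0_*$, whose leading coefficients we
denote by~$K^{ij}$, and to $\chi_*=\lambda\chi^0_*+\chi^0\lambda_*$. We obtain
\[
\chi^0\lambda_{u_i}=K^{ij}D_j\lambda.
\]
So Lemma~\ref{LemGauge} applies, and we may assume that $\chi^0=1$ and $X^k=x_k$.
Now $K^{ij}=0$, so every characteristic is a function of $(t,x,u)$. Since
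$F_*^\dagger$ annihilates $1$ and all~$x_k$, we have $F_*^\dagger=F^{ij}D_iD_j$,
where $F^{ij}=F^{ji}$ and $\sigma(a)=F^{ij}a_ia_j$. Moreover, \eqref{Top} with
$\chi=1$ gives $B(a,a)=0$.

\medskip\noindent\emph{Characteristics do not depend on~$u$.}
Regard $\sigma$ and~$B$ as the first and second differentials of~$F$ with respect
to the matrix~$(u_{ij})$. They are then a linear form and a symmetric bilinear form
on symmetric matrices, and their values on matrices $(a_ia_j)$ are the polynomials
used before. At a generic point, the matrices $w=(D_iD_j\chi)$, $\chi\in\Ch$, span
the kernel of a nonzero linear form~$M$. Apply $\delta_\varphi$ to
$\chi_t+\chi_uF+F^{ij}D_iD_j\chi=0$ and collect the second derivatives
of~$\varphi$. This gives
\begin{equation}\label{Bw}
B(w,\cdot)=-2\chi_u\sigma.
\end{equation}
Hence $B$ vanishes on $\ker M\times\ker\sigma$.

If $M$ and $\sigma$ are proportional, then $B$ is the symmetric product of~$\sigma$
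and another linear form, and $B(a,a)=0$ implies $B=0$. Otherwise
$\ker M\cap\ker\sigma$ lies in the kernel of~$B$, so $B$ is a quadratic form in $M$
and~$\sigma$. Two nonproportional quadratic polynomials in~$a$ satisfy no
nontrivial homogeneous relation, so again $B=0$. By~\eqref{Bw}, every
characteristic is a function $\lambda(t,x)$. In particular, the coefficients
$M^{ij}$ of~$M$ can be taken to depend only on $(t,x)$.

\medskip\noindent\emph{Splitting.}
Differentiate $\lambda_t+F^{ij}\lambda_{ij}=0$ with respect to~$u_\beta$. We see
that $(F^{ij}_{u_\beta})$ is proportional to $(M^{ij})$. Thus
$F^{ij}=L^{ij}(t,x)+pM^{ij}$ for a differential function~$p$, and
$F_*\varphi=D_iD_j(F^{ij}\varphi)$. The identity
$\delta_\psi\delta_\varphi F=\delta_\varphi\delta_\psi F$ becomes
\[
D_iD_j\bigl(M^{ij}(\varphi\,p_*\psi-\psi\,p_*\varphi)\bigr)=0.
\]
If $p_*$ had positive order and leading symbol~$\pi$, this would give
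$M(a+b)(\pi(b)-\pi(a))=0$, which is impossible. So $p=\Phi_u$ for some function
$\Phi(t,x,u)$, and $F$ differs from the right-hand side of~\eqref{Normal} by a
function of $(t,x)$. By the Cauchy--Kovalevskaya theorem, this function can be
absorbed into~$\Phi$. Since the equation is not linear, $\Phi_{uu}\ne0$ at a generic
point. Splitting $\lambda_t+(L^{ij}+\Phi_uM^{ij})\lambda_{ij}=0$ with respect
to~$u$ gives~\eqref{NormalSys}.
\end{proof}

\section{Possible applications}\label{SecAppl}

\begin{example}
Lemma~\ref{LemSplit} is a convenient obstruction to linearization. By the exchange
argument used for~\eqref{Poly}, an equation from~$\mathscr E'$ is linearizable only
if it is already linear. For instance, the Cahn--Hilliard equation
$u_t=-\Delta(\Delta u+u-u^3)$ admits all harmonic functions of~$x$ as
characteristics. Hence it is not linearizable in any dimension. The same holds for
every nonlinear even-order equation of the form $u_t=D_iD_jH^{ij}$, where the
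$H^{ij}$ are arbitrary differential functions.
\end{example}

\begin{example}
The forms $L$ and~$M$ in Theorem~\ref{ThmSecond} need not be proportional, even for
parabolic equations. For $d\geqslant2$, take
\[
u_t=\Delta u+D_1D_2\Phi(u),\qquad |\Phi_u|<2,\quad \Phi_{uu}\ne0.
\]
Any polynomial $\lambda^0(x)$ with $\lambda^0_{12}=0$ gives the characteristic
$e^{-(t-t^0)\Delta}\lambda^0$. So this equation also attains the
bound~\eqref{Bound} for all $k\geqslant2$.
\end{example}

\begin{example}
Write a local flow of hypersurfaces in~$\mathbb R^{d+1}$ as an
equation~\eqref{Eq} for graphs. The moment of the enclosed region with a weight
$g(x,u)$ has the density $\int g\,du$. It is locally conserved exactly when $g$ is a
characteristic.

No flow of even order~$n$ locally conserves all polynomial moments of degree at
most~$n$. Indeed, the monomials $x^\alpha$ with $|\alpha|\leqslant n$ would form a
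complete system. At a point where $(u_{ij})\ne0$, one of the monomials with
$|\alpha|\geqslant2$ could be replaced by the characteristic~$u$. This contradicts
Lemma~\ref{LemSplit}.
\end{example}

\begin{example}
The restriction to even orders cannot be dropped. The Korteweg--de~Vries equation
$u_t=u_{xxx}+uu_x$ has the characteristics $1$, $u$, $x+tu$ and
$u_{xx}+\frac12u^2$. Their Wronskian is nonzero at a generic point, but the
equation is not linearizable by a contact transformation. In the proof of
Lemma~\ref{LemRel}, the term $2\sigma(a)G_l$ cancels when $n$ is odd.
\end{example}

\section{Conclusion}

We have determined the largest space of local conservation laws that a
nonlinearizable scalar evolution equation of even order can have, for every order
and every number of space variables. A complete system of conservation laws
defines a bidifferential operator whose leading part is forced to be the one
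produced by a contact transformation. The equivalence group then carries the
equation into the subclass~$\mathscr E'$, where the determining equations split at
once. The argument is constructive, since the new space variables are ratios of
characteristics.

Several questions are left open. We have described the equations attaining the
bound only for $n=2$. For equations of odd order and for systems,
Lemmas~\ref{LemRel} and~\ref{LemAlg} would have to be replaced by other arguments.

\end{document}
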